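\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[dvipsnames]{xcolor}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks,linkcolor=blue!60!black,citecolor=black]{hyperref}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\maxcut}{maxcut}
\DeclareMathOperator{\cost}{cost}
\newcommand{\dtw}{d_{\mathrm{tw}}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{\bf Hardness of Treewidth for Cubic Graphs\\ and Pairs of Phylogenetic Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that computing the treewidth distance between two unrooted binary phylogenetic trees is NP-hard, which answers a question of Kelk, Stamoulis and Wu. The problem remains NP-hard when both trees are caterpillars, and when an additive error of $\varepsilon n$ is allowed, where $n$ is the number of leaves and $\varepsilon>0$ is an absolute constant. We prove the same inapproximability result for the treewidth of $n$-vertex cubic graphs. In particular, neither problem has a polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$. The main tool is a subcubic graph on $O(k)$ vertices that simulates a $k$-clique in tree-decompositions. As a further application, the optimal contraction cost of a network of $n$ tensors, each with at most three binary indices, is NP-hard to approximate within a factor of $2^{\varepsilon n}$.
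\end{abstract}

\section{Introduction}
\label{Intro}

Different data sets often yield different evolutionary trees for the same species, and measuring the disagreement between two such trees is a basic task in phylogenetics. One way to do so is to glue the trees together and take the treewidth of the resulting graph. This paper shows that this measure is hard to compute, even approximately.

A \defn{tree-decomposition} of a graph\footnote{Graphs are finite and simple. Multigraphs may have parallel edges, and have no loops unless stated otherwise. A graph is \defn{subcubic} if its maximum degree is at most 3, and \defn{cubic} if it is 3-regular.} $G$ assigns a \defn{bag} $B_x\subseteq V(G)$ to each node $x$ of a tree $T$, so that:
\begin{itemize}
\item both ends of each edge of $G$ lie in a common bag, and
\item the nodes whose bags contain any given vertex of $G$ form a non-empty subtree of $T$.
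\end{itemize}
Its \defn{width} is the size of a largest bag minus 1, and the \defn{treewidth} $\tw(G)$ is the least possible width.

An (unrooted binary) \defn{phylogenetic tree} on a set $X$, where $|X|\geq3$, is a tree with leaf set $X$ in which every other vertex has degree 3. It is a \defn{caterpillar} if its non-leaf vertices induce a path. The \defn{display graph} $D(T_1,T_2)$ of two phylogenetic trees on $X$ is formed from disjoint copies of $T_1$ and $T_2$ by identifying the two copies of each leaf. The \defn{treewidth distance} between $T_1$ and $T_2$ is
\[\dtw(T_1,T_2):=\tw(D(T_1,T_2))-2.\]

Bryant and Lagergren~\cite{BL06} introduced display graphs, and used their treewidth to test whether a set of trees is compatible. Kelk, van Iersel, Scornavacca and Weller~\cite{KISW16} bounded the treewidth of $D(T_1,T_2)$ in terms of the tree bisection and reconnection distance, and deduced fixed-parameter algorithms for several measures of disagreement. Kelk, Stamoulis and Wu~\cite{KSW18} then studied $\dtw$ in its own right, and asked whether it is NP-hard to compute. Our first theorem answers this question, already for caterpillars.

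\begin{thm}
\label{Distance}
Given two caterpillars $T_1,T_2$ on the same $n$ leaves and an integer $k$, it is NP-complete to decide whether $\dtw(T_1,T_2)\leq k$. Moreover, it is NP-hard to approximate $\dtw(T_1,T_2)$ within a factor\footnote{To approximate a number $t$ \defn{within a factor of $\rho$} is to output a number in $[t,\rho t]$. For a maximisation problem the interval is $[t/\rho,t]$.} of $1+\frac1{6000}$, and there exists $\varepsilon>0$ such that it is NP-hard to approximate $\dtw(T_1,T_2)$ with additive error at most $\varepsilon n$.
\end{thm}

Display graphs are subcubic, so Theorem~\ref{Distance} also concerns treewidth in graphs of small degree. Arnborg, Corneil and Proskurowski~\cite{ACP87} proved that computing treewidth is NP-hard. Bodlaender and Thilikos~\cite{BT97} extended this to maximum degree 9, and Bodlaender et al.~\cite{Cubic23} to cubic graphs. These reductions do not give a constant-factor gap. Wu, Austrin, Pitassi and Liu~\cite{WAPL14} ruled out every constant approximation factor for treewidth, assuming the Small Set Expansion Conjecture. Bonnet~\cite{Bonnet25} showed that approximating treewidth within a factor of $1.00005$ is NP-hard. His graphs are dense, since their vertices are covered by three cliques. We obtain a common strengthening of the results of Bodlaender et al.\ and of Bonnet.

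\begin{thm}
\label{Cubic}
It is NP-hard to approximate the treewidth of an $n$-vertex cubic graph within a factor of $1+\frac1{6000}$. Moreover, there exists $\varepsilon>0$ such that it is NP-hard to approximate it with additive error at most $\varepsilon n$.
\end{thm}

The degree bound in Theorem~\ref{Cubic} cannot be lowered, since graphs of maximum degree 2 have treewidth at most 2. In both theorems the additive error has the largest possible order, since the quantity being approximated is $O(n)$. We have not optimised the constant $\frac1{6000}$.

The main step is a degree reduction that preserves treewidth and increases the number of vertices by only a constant factor. A \defn{3-cover} of a graph $G$ is a list of cliques, each of size at least 2, such that each edge of $G$ lies in at least one of them and each vertex lies in at most three. For example, every line graph has a 3-cover.

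\begin{thm}
\label{DegreeReduction}
Given a connected $n$-vertex graph $G$ and a 3-cover $K_1,\dots,K_p$ of $G$, one can construct in polynomial time a connected cubic graph $G'$ with $O(n)$ vertices such that
\[\tw(G)\leq\tw(G')\leq\max\{\tw(G),3,|K_1|,\dots,|K_p|\}.\]
\end{thm}

Note that $G$ may have $\Omega(n^2)$ edges. Since $|K_i|\leq\tw(G)+1$, the upper bound is at most $\tw(G)+1$ whenever $\tw(G)\geq2$. Markov and Shi~\cite{MS11} showed that every graph is a minor of a subcubic graph whose treewidth is larger by at most 1, but their construction takes an optimal tree-decomposition as input. Theorem~\ref{DegreeReduction} needs no tree-decomposition, which is what makes it usable in a hardness proof. Theorems~\ref{Cubic} and~\ref{DegreeReduction} are proved in Section~\ref{CubicGraphs}.

In Section~\ref{DisplayGraphs} we pass from cubic graphs to caterpillars, again with linear size and exact control of the treewidth.

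\begin{thm}
\label{Caterpillars}
Given a connected $n$-vertex cubic graph $G$, one can construct in polynomial time two caterpillars $T_1,T_2$ on the same $O(n)$ leaves such that $\dtw(T_1,T_2)=6\tw(G)+3$.
\end{thm}

Thus approximating the treewidth distance is essentially the same problem as approximating the treewidth of a cubic graph. Section~\ref{Extensions} applies our constructions to tensor networks.

We leave one question open. Does Theorem~\ref{DegreeReduction} remain true if each vertex may lie in four of the cliques? In particular, can a graph of maximum degree 4 be converted in polynomial time into a subcubic graph of the same treewidth?

\section{Preliminaries}

For a graph $G$ and a set $K\subseteq V(G)$, let \defn{$G^K$} be obtained from $G$ by adding all missing edges between vertices of $K$. The \defn{line graph} $L(H)$ of a multigraph $H$ has vertex set $E(H)$, where two distinct edges are adjacent if they share an end. For a positive integer $c$, the \defn{$c$-blow-up} of $G$ has pairwise disjoint cliques $C_v$ of size $c$, one for each $v\in V(G)$, and all edges between $C_u$ and $C_v$ for each $uv\in E(G)$. To \defn{suppress} a vertex of degree 2 is to delete it and join its two neighbours.

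We use three standard facts without further comment (see \cite[Chapter~12]{Diestel}). Each clique is contained in a bag of any given tree-decomposition. If $V(G_1)\cap V(G_2)$ is a clique in both $G_1$ and $G_2$, then $\tw(G_1\cup G_2)=\max\{\tw(G_1),\tw(G_2)\}$. Subdividing an edge does not change the treewidth.

We need the explicit expanders of Margulis~\cite{Margulis73} and of Gabber and Galil~\cite{GG81}, whose number of vertices can be any perfect square (see \cite[Section~8]{HLW06}).

\begin{lem}[\cite{Margulis73,GG81}]
\label{Expanders}
There exists $\alpha\in(0,1]$ with the following property. Given a positive integer $N$, one can construct in time polynomial in $N$ a graph $X$ of maximum degree at most $8$ with $N\leq|V(X)|\leq4N$, in which every set $A$ of at most $\frac12|V(X)|$ vertices has at least $\alpha|A|$ neighbours outside $A$.
\end{lem}

For a multigraph $J$, let \defn{$\maxcut(J)$} be the maximum number of bichromatic edges in a 2-colouring of $V(J)$. Deciding whether $\maxcut(J)\geq k$ is NP-complete~\cite{GJS76}. H{\aa}stad~\cite{Hastad01} proved that it is NP-hard to approximate $\maxcut(J)$ within any constant factor less than $\frac{17}{16}$. Since $\maxcut(J)\geq\frac12|E(J)|$ and $\frac{35}{33}<\frac{17}{16}$, this has the following consequence.

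\begin{lem}[\cite{Hastad01}]
\label{MaxCut}
Given a multigraph $J$ with $m$ edges, it is NP-hard to find an interval of length at most $m/35$ that contains $\maxcut(J)$.
\end{lem}

\section{Forcing Cliques}
\label{Forcing}

Here we give a sufficient condition for a graph to behave like a clique in tree-decompositions, followed by two constructions that satisfy it.

Two sets of vertices in a graph \defn{touch} if they intersect or are joined by an edge. A \defn{bramble} is a family of pairwise touching sets, each of which induces a non-empty connected subgraph. The next lemma is the easy direction of the duality theorem of Seymour and Thomas.

\begin{lem}[\cite{ST93}]
\label{Bramble}
For every bramble in a graph $G$, every tree-decomposition of $G$ has a bag that meets each member of the bramble.
\end{lem}

Say that a graph $W$ \defn{forces} a set $K\subseteq V(W)$ if $W$ has a bramble $\mathcal B$ such that, for each $Z\subseteq V(W)$ with $|Z|<|K|$, some member of $\mathcal B$ meets $K$ and avoids $Z$. This property is preserved when edges are added to $W$.

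Let $K_1,\dots,K_p$ be cliques in a graph $G$. Let $W_1,\dots,W_p$ be graphs such that $V(W_i)\cap V(G)=K_i$ and the sets $V(W_i)\setminus K_i$ are pairwise disjoint. To \defn{replace} each $K_i$ by $W_i$ is to delete every edge of $G$ that lies in one of the cliques $K_i$, and then take the union with $W_1,\dots,W_p$. The following proof moves a bag along disjoint paths, a technique that goes back to Thomas~\cite{Thomas90} (see also~\cite{BD02,KL23}).

\begin{lem}
\label{Replacement}
Let $G'$ be obtained from $G$ by replacing each $K_i$ by a graph $W_i$ that forces $K_i$. Then
\[\tw(G)\leq\tw(G')\leq\max\{\tw(G),\tw(W_1^{K_1}),\dots,\tw(W_p^{K_p})\}.\]
\end{lem}

\begin{proof}
The upper bound holds because $G'$ is a subgraph of $G\cup W_1^{K_1}\cup\dots\cup W_p^{K_p}$, which is obtained by gluing along cliques.

For the lower bound, we show that $\tw(F^K)\leq\tw(F\cup W)$ whenever $W$ forces $K$ and $V(F)\cap V(W)=K$. Applying this to $W_1,\dots,W_p$ in turn converts $G'$ into $G$ without increasing the treewidth.

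Let $\mathcal B$ be a bramble witnessing that $W$ forces $K$. It is also a bramble in $F\cup W$. By Lemma~\ref{Bramble}, an optimal tree-decomposition of $F\cup W$ has a bag $B$ that meets each member of $\mathcal B$. For each $Z\subseteq V(W)$ with $|Z|<|K|$, some member of $\mathcal B$ is a connected subset of $W-Z$ that meets both $K$ and $B$. By Menger's Theorem, $W$ contains disjoint paths $(P_v:v\in K)$, where $P_v$ starts at $v$ and ends in $B$. Since these paths are disjoint, $v$ is the only vertex of $F$ on $P_v$.

In every bag, replace each vertex of $P_v$ by $v$ for each $v\in K$, and delete all other vertices of $W-K$. Since $P_v$ is connected, the nodes whose new bags contain $v$ form a subtree. So we obtain a tree-decomposition of $F$, of no larger width, in which the image of $B$ contains $K$. This is a tree-decomposition of $F^K$.
\end{proof}

\subsection{Tubes}

Let $K$ be a finite set and let $Q_1,\dots,Q_h$ be non-empty subsets of $K$. The \defn{tube} on $K$ with sequence $Q_1,\dots,Q_h$ is the following graph. Its vertices are the elements of $K$, which have \defn{index} 0, and the pairs $(v,i)$ with $v\in Q_i$, which have index $i$. For each $v\in K$, the \defn{track} of $v$ is a path that starts at $v$ and visits all the vertices $(v,i)$ in increasing order of index. Its last vertex is its \defn{tip}. For each $i\in\{1,\dots,h\}$, the vertices of index $i$ form a clique, called the $i$-th \defn{rung}. There are no other edges. Tubes generalise the brick walls used by Bodlaender et al.~\cite{Cubic23}.

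\begin{lem}
\label{TubeWidth}
Let $W$ be obtained from a tube on $K$ by adding any set of edges between tips. Then $\tw(W^K)\leq|K|$.
\end{lem}

\begin{proof}
Let $S_i$ consist of the last vertex of index at most $i$ on each track. Then $S_0=K$, the set $S_i$ contains the $i$-th rung, and $S_h$ is the set of tips. Pass from $S_{i-1}$ to $S_i$ one track at a time, first adding the next vertex of the track and then removing its predecessor. The sets encountered, in order, are the bags of a tree-decomposition of $W^K$ indexed by a path. Each has at most $|K|+1$ vertices.
\end{proof}

Now suppose that $K$ is partitioned into non-empty sets $A_1,\dots,A_q$, called \defn{bundles}, where $q\geq2$. A \defn{round} is the sequence
\[A_1\cup A_2,\quad A_2\cup A_3,\quad\dots,\quad A_{q-1}\cup A_q.\]

\begin{lem}
\label{TubeForces}
Let $W$ be a tube on $K$ whose sequence ends with $r$ consecutive rounds, where $r|A_j|\geq|K|$ for every bundle $A_j$. Then $W$ forces $K$.
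\end{lem}

\begin{proof}
Choose one of the $r$ rounds, and choose one track from each bundle. The vertices of the chosen tracks that lie in rungs of the chosen round form a \defn{crossbar}. A crossbar is the union of $q$ subpaths of tracks, and the subpaths from consecutive bundles are joined by an edge of a rung. So every crossbar is connected. Moreover, each track meets some rung of the chosen round, and the crossbar meets all these rungs. Since rungs are cliques, every track touches every crossbar.

Let $\mathcal B$ be the family of all unions of one track and one crossbar. By the previous paragraph, $\mathcal B$ is a bramble, and each of its members meets $K$.

Consider $Z\subseteq V(W)$ with $|Z|<|K|$. The $|K|$ tracks are disjoint, so one of them avoids $Z$. The rungs of some round contain fewer than $|K|/r$ vertices of $Z$ in total. Each bundle has at least $|K|/r$ tracks, and therefore has a track that avoids $Z$ within this round. Hence some crossbar avoids $Z$, and so does some member of $\mathcal B$.
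\end{proof}

\subsection{Expanders}

With singleton bundles, Lemma~\ref{TubeForces} gives a subcubic graph of quadratic size that forces $K$. The next construction has linear size, but we bound its treewidth only by its number of vertices.

\begin{lem}
\label{ExpanderForces}
There is a positive integer $c$ such that, given a non-empty set $K$, one can construct in polynomial time a connected subcubic graph $Y$ with at most $c|K|$ vertices that forces $K$, and in which each vertex of $K$ has degree $1$.
\end{lem}

\begin{proof}
Let $k:=|K|$ and $d:=\lceil4/\alpha\rceil$. Let $X$ be given by Lemma~\ref{Expanders}, where $N:=|V(X)|$ satisfies $dk\leq N\leq4dk$. Obtain $Y_0$ from $X$ by adding the vertices of $K$, and joining each of them to $d$ vertices of $X$, so that these $k$ neighbourhoods are pairwise disjoint. Let $\mathcal B$ be the family of connected subsets of $Y_0$ that contain more than half of $V(X)$. Any two of these intersect, so $\mathcal B$ is a bramble.

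Consider $Z\subseteq V(Y_0)$ with $|Z|<k$, and let $z:=|Z\cap V(X)|$. Note that $z<N/4$. Suppose that each component of $X-Z$ has at most $N/2$ vertices. Then some union $A$ of components satisfies $N/4\leq|A|\leq N/2$: take a single component with at least $N/4$ vertices if there is one, and otherwise add components one at a time. This gives $z\geq\alpha N/4\geq k$, a contradiction. So $X-Z$ has a component $C$ with more than $N/2$ vertices.

The other components of $X-Z$ have fewer than $N/2$ vertices in total, and hence at most $z/\alpha$ vertices by expansion. Thus at most $z+z/\alpha\leq dz$ vertices of $X$ lie outside $C$. On the other hand, $|K\setminus Z|\geq z+1$, so $K\setminus Z$ has at least $d(z+1)$ neighbours in $X$. Hence some $v\in K\setminus Z$ has a neighbour in $C$. The set $V(C)\cup\{v\}$ belongs to $\mathcal B$, meets $K$ and avoids $Z$. So $Y_0$ forces $K$.

Obtain $Y$ from $Y_0$ by replacing each vertex $x$ by a path with $\deg_{Y_0}(x)+1$ vertices that starts at $x$, and attaching the edges formerly incident to $x$ to the other vertices of this path, one to each. Then $Y$ is connected and subcubic, each vertex of $K$ has degree 1, and $|V(Y)|=|V(Y_0)|+2|E(Y_0)|=O(k)$. Replacing each vertex by its path turns $\mathcal B$ into a bramble in $Y$. A set of fewer than $k$ vertices of $Y$ meets fewer than $k$ of these paths, so $Y$ forces $K$.
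\end{proof}

\section{Cubic Graphs}
\label{CubicGraphs}

We first combine the two constructions above to prove Theorem~\ref{DegreeReduction}. We then apply that theorem to line graphs whose treewidth encodes a maximum cut.

\subsection{Reducing the Degree}

A tube with boundedly many bundles has linear size, and trades a clique for cliques that are smaller by a large constant factor. The expanders that replace these smaller cliques then fit into single bags.

\begin{proof}[Proof of Theorem~\ref{DegreeReduction}]
Let $q:=40c$, where $c$ is from Lemma~\ref{ExpanderForces}. For each clique $K$ of the 3-cover, with $k:=|K|$, define a tube on $K$ as follows.
\begin{itemize}
\item If $k\leq q$, use $k$ singleton bundles and $k$ rounds. Each rung has two vertices.
\item If $k>q$, use $q$ bundles, each of size $\lfloor k/q\rfloor$ or $\lceil k/q\rceil$, and $2q$ rounds. Each bundle has size between $k/(2q)$ and $2k/q$. Call this tube \defn{large}.
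\end{itemize}
In both cases the tube forces $K$ by Lemma~\ref{TubeForces}. It is connected, and each of its tracks has at most $4q+1$ vertices. Let $G_1$ be obtained from $G$ by replacing each clique of the 3-cover by its tube. There are at most $3n$ tracks in total, so $|V(G_1)|=O(n)$. By Lemmas~\ref{Replacement} and~\ref{TubeWidth},
\[\tw(G)\leq\tw(G_1)\leq\max\{\tw(G),|K_1|,\dots,|K_p|\}.\]

Let $G_2$ be obtained from $G_1$ by replacing each rung of each large tube by the graph from Lemma~\ref{ExpanderForces}. The rungs are disjoint, so $|V(G_2)|\leq c|V(G_1)|=O(n)$. A rung of a large tube on $K$ has at most $4|K|/q$ vertices, so the graph $Y$ that replaces it satisfies
\begin{equation}
\label{SmallY}
|V(Y)|\leq4c|K|/q=|K|/10.
\end{equation}
By Lemma~\ref{Replacement}, the bounds displayed above for $\tw(G_1)$ also hold for $\tw(G_2)$.

The graph $G_2$ is connected. All the edges of $G$ have been deleted, so each vertex of $G$ has exactly one neighbour in $G_2$ for each clique of the 3-cover that contains it. Each other vertex of a track is incident to at most two track edges and exactly one further edge. Hence $G_2$ is subcubic.

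Finally, while some vertex $v$ has degree less than 3, add a new copy of the complete graph on four vertices with one edge subdivided, and join $v$ to the subdivision vertex. The resulting graph $G'$ is connected and cubic, has $O(n)$ vertices, and satisfies $\tw(G_2)\leq\tw(G')\leq\max\{\tw(G_2),3\}$.
\end{proof}

\subsection{Three-Way Cuts}

Let $H$ be a multigraph with three distinguished vertices $t_1,t_2,t_3$, called \defn{terminals}. Let \defn{$\cut(H)$} be the minimum number of edges whose deletion leaves the terminals in three different components. Equivalently, $\cut(H)$ is the minimum number of bichromatic edges in a colouring of $V(H)$ by $\{1,2,3\}$ in which each $t_i$ has colour $i$.

Bonnet~\cite{Bonnet25} encoded a hard problem in the bag that lies between three large cliques. The next lemma is a version of this idea for line graphs.

\begin{lem}
\label{LineGraph}
Let $M:=|E(H)|\geq1$, and obtain $H^+$ from $H$ by adding $M$ parallel edges between each pair of terminals. Then $\tw(L(H^+))=3M+\cut(H)-1$.
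\end{lem}

\begin{proof}
Note that $\cut(H^+)=3M+\cut(H)$. Consider the edge sets of the paths in $H^+$ that join two distinct terminals. Any two such paths have a common end, so these sets form a bramble in $L(H^+)$. By Lemma~\ref{Bramble}, every tree-decomposition of $L(H^+)$ has a bag meeting them all, and this bag has size at least $\cut(H^+)$.

Conversely, fix a colouring that attains $\cut(H^+)$. Let $B_0$ be the set of bichromatic edges. For $i\in\{1,2,3\}$, let $B_i$ be the set of edges with an end of colour $i$. All the edges at a vertex of colour $i$ lie in $B_i$, and $B_i\cap B_j\subseteq B_0$ for distinct $i,j\in\{1,2,3\}$. So these four sets form a tree-decomposition of $L(H^+)$, indexed by a star whose centre has bag $B_0$. Finally, $|B_i|\leq M+2M\leq|B_0|=\cut(H^+)$.
\end{proof}

Dahlhaus, Johnson, Papadimitriou, Seymour and Yannakakis~\cite{DJPSY94} gave a linear-size reduction from maximum cut to three-way cut. We include a short variant, since we need its constants.

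\begin{lem}
\label{ThreeWay}
Given a multigraph $J$ with $m\geq1$ edges, one can construct in polynomial time a connected multigraph $H$ with three terminals and $48m$ edges such that $\cut(H)=25m-\maxcut(J)$. Each terminal has degree $14m$, and each other vertex has degree between $9$ and $18m$.
\end{lem}

\begin{proof}
Delete any isolated vertices from $J$. Obtain $J'$ by replacing each edge $uu'$ of $J$ by a path $uvwu'$. Give each vertex of $J$ the list $\{1,2\}$, and on each such path give $v$ the list $\{1,3\}$ and $w$ the list $\{2,3\}$. Adjacent vertices of $J'$ have distinct lists. Let $H$ have vertex set $V(J')\cup\{t_1,t_2,t_3\}$ and the following edges.
\begin{itemize}
\item For each $xy\in E(J')$, where $x$ has list $\{i,j\}$ and $y$ has list $\{i,\ell\}$, add four \defn{light} edges: two copies of $xy$, one of $xt_j$ and one of $yt_\ell$.
\item For each $x\in V(J')$ and each $i$ in the list of $x$, add $3\deg_{J'}(x)$ \defn{heavy} edges between $x$ and $t_i$.
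\end{itemize}
Since $J'$ has $3m$ edges, there are $12m$ light edges and $36m$ heavy edges. Each terminal is incident to $2m$ light edges and $12m$ heavy edges. Each $x\in V(J')$ is incident to $3\deg_{J'}(x)$ light edges and $6\deg_{J'}(x)$ heavy edges, where $1\leq\deg_{J'}(x)\leq2m$.

We maximise the number of monochromatic edges. If the colour of $x\in V(J')$ is not in its list, then recolouring $x$ from its list gains $3\deg_{J'}(x)$ monochromatic heavy edges, and loses at most that many light edges. So we may assume that every vertex of $J'$ is coloured from its list. Exactly $18m$ heavy edges are then monochromatic.

Say that $xy\in E(J')$ is \defn{satisfied} if both or neither of $x$ and $y$ receive the colour common to their lists. Of the four light edges for $xy$, exactly two are monochromatic if $xy$ is satisfied, and exactly one otherwise. Writing $\phi$ for the colouring, all three edges of a path $uvwu'$ are satisfied precisely when
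\[\phi(u)=1\iff\phi(v)=1\iff\phi(w)=2\iff\phi(u')=2.\]
Given the colours of $u$ and $u'$, we can therefore satisfy all three edges if $\phi(u)\neq\phi(u')$. Otherwise we can satisfy two of them but not three. Hence the maximum number of monochromatic edges is $18m+5m+\maxcut(J)$. Subtracting this from $48m$ gives the result.
\end{proof}

The pieces now combine into an exact reduction of linear size.

\begin{thm}
\label{Reduction}
Given a multigraph $J$ with $m\geq1$ edges, one can construct in polynomial time a connected cubic graph $G_J$ with $O(m)$ vertices such that
\[\tw(G_J)=169m-1-\maxcut(J).\]
\end{thm}

\begin{proof}
Take $H$ from Lemma~\ref{ThreeWay}, and let $G:=L(H^+)$. Then $G$ is connected and has $192m$ vertices. By Lemma~\ref{LineGraph},
\[\tw(G)=144m+25m-\maxcut(J)-1\geq167m.\]
For each vertex of $H^+$, the edges incident to it form a clique in $G$. These cliques form a 3-cover of $G$ in which each vertex lies in exactly two cliques. The largest has size $14m+96m=110m\leq\tw(G)$. So Theorem~\ref{DegreeReduction} gives a connected cubic graph $G_J$ with $O(m)$ vertices and $\tw(G_J)=\tw(G)$.
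\end{proof}

\begin{proof}[Proof of Theorem~\ref{Cubic}]
We have $\tw(G_J)<169m$ and $\frac{169}{6000}<\frac1{35}$. So approximating $\tw(G_J)$ within a factor of $1+\frac1{6000}$ confines $\maxcut(J)$ to an interval of length at most $m/35$. Since $|V(G_J)|=O(m)$, so does approximating $\tw(G_J)$ with additive error at most $\varepsilon|V(G_J)|$, for a sufficiently small constant $\varepsilon>0$. Both statements now follow from Lemma~\ref{MaxCut}.
\end{proof}

\section{Display Graphs}
\label{DisplayGraphs}

Up to vertices of degree 2, the display graph of two caterpillars consists of two paths joined by a matching. We build such a graph from a blow-up of a given cubic graph. The tracks of the tubes are coloured red and blue, and Euler tours link the tracks of each colour into a single path.

\begin{lem}
\label{TwoPaths}
Given a connected $n$-vertex cubic graph $G$, one can construct in polynomial time a graph $R$ with $O(n)$ vertices and $\tw(R)=6\tw(G)+5$, such that $R$ is the union of two disjoint paths and a perfect matching between them.
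\end{lem}

\begin{proof}
Let $F$ be the 6-blow-up of $G$, where the clique for $v\in V(G)$ is
\[C_v:=\{(v,e,\gamma): e\text{ is an edge of $G$ incident to }v,\ \gamma\in\{\text{red},\text{blue}\}\}.\]
Replacing each $v$ by $C_v$ turns a tree-decomposition of $G$ into one of $F$. Conversely, given a tree-decomposition of $F$, replace each bag $B$ by $\{v:C_v\subseteq B\}$. This gives a tree-decomposition of $G$, because $C_u\cup C_v$ is a clique for each $uv\in E(G)$, and a non-empty intersection of subtrees is a subtree. Hence $\tw(F)+1=6(\tw(G)+1)$. Since $G$ is cubic, $\tw(G)\geq3$ and $\tw(F)\geq23$.

For each edge $e=uv$ of $G$ we define a tube $W_e$ on the clique $K_e:=C_u\cup C_v$, and colour its vertices. Give each vertex $x=(v,f,\gamma)$ of $F$ the colour $\gamma$. Call the track of $x$ in $W_e$ \defn{odd} if $e=f$, and \defn{even} otherwise. The vertices of this track other than $x$ receive the colour $\gamma$ if the track is even, and the opposite colour if it is odd. We call this the colour of the track. Thus $W_e$ has six tracks of each colour, two of which are odd.

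The first rung of $W_e$ joins its two odd red tracks, and the second joins its two odd blue tracks. These are followed by 12 rounds with singleton bundles, where the bundles are ordered so that the colours of their tracks alternate. So every rung after the first two has one red vertex and one blue vertex. By Lemma~\ref{TubeForces}, $W_e$ forces $K_e$.

Let $R_0$ be obtained from $F$ by replacing each $K_e$ by $W_e$. The cliques $K_e$ cover all the edges of $F$, so $R_0$ is the union of the tubes. Its vertices are of three kinds.
\begin{itemize}
\item A vertex of $F$ starts two even tracks and one odd track. So it has two neighbours of its own colour and one of the opposite colour.
\item A vertex in one of the first two rungs of a tube has the opposite colour to its predecessor on its track. It has the same colour as its successor and as its neighbour in the rung.
\item Any other vertex has the opposite colour to its neighbour in its rung. It has the same colour as its predecessor, and as its successor unless it is a tip.
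\end{itemize}
Hence the bichromatic edges form a perfect matching of $R_0$. The components of the red subgraph are paths of two kinds. For each red vertex $x$ of $F$, the two even tracks of $x$ form one path. For each tube, the two odd red tracks without their starting vertices, together with the first rung, form one path. The ends of these paths are exactly the red tips.

Define a multigraph $\Gamma$, with loops allowed, on vertex set $E(G)$. For each red path, with its ends in $W_e$ and $W_f$ say, add an edge $ef$ to $\Gamma$. Each tube has six red tips, so $\Gamma$ is 6-regular. If $e,f,g$ are the edges of $G$ at a vertex $v$, then the path through $(v,g,\text{red})$ gives the edge $ef$. So $\Gamma$ contains $L(G)$ as a spanning subgraph, and is connected. Thus $\Gamma$ has an Euler tour.

Each passage of this tour through a vertex $e$ of $\Gamma$ pairs two red tips of $W_e$, and each red tip lies in exactly one pair. Joining every pair by an edge would link the red paths into one cycle. We join all the pairs but one, so that the red vertices induce a single path. Do the same for blue, and let $R$ be the resulting graph. It is the union of two disjoint paths and a perfect matching between them. Each tube has bounded size, so $|V(R)|=O(n)$.

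Every added edge joins two tips of the same tube. Regarding these edges as part of that tube, Lemmas~\ref{Replacement} and~\ref{TubeWidth} give $\tw(F)\leq\tw(R)\leq\max\{\tw(F),12\}$. Hence $\tw(R)=\tw(F)=6\tw(G)+5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Caterpillars}]
Let $R$ be given by Lemma~\ref{TwoPaths}, with paths $P_1$ and $P_2$. Obtain $R'$ by subdividing each edge of the matching once, and let $X$ be the set of subdivision vertices. For $i\in\{1,2\}$, the graph $R'[V(P_i)\cup X]$ is a tree with leaf set $X$, in which the two ends of $P_i$ have degree 2 and the other vertices of $P_i$ have degree 3. Suppressing the two ends of $P_i$ gives a caterpillar $T_i$ on $X$. Now $R'$ is a subdivision of both $R$ and $D(T_1,T_2)$. Therefore $\dtw(T_1,T_2)=\tw(R)-2=6\tw(G)+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Distance}]
The decision problem is in NP, with a tree-decomposition of the display graph as a certificate. Given a multigraph $J$ with $m\geq1$ edges, Theorems~\ref{Reduction} and~\ref{Caterpillars} produce in polynomial time caterpillars $T_1,T_2$ on $n=O(m)$ leaves with
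\[\dtw(T_1,T_2)=1014m-3-6\maxcut(J).\]
This proves NP-completeness. Since $\frac{1014}{6000}<\frac6{35}$, approximating $\dtw(T_1,T_2)$ within a factor of $1+\frac1{6000}$ confines $\maxcut(J)$ to an interval of length at most $m/35$. So does approximating it with additive error at most $\varepsilon n$, for a sufficiently small constant $\varepsilon>0$. Lemma~\ref{MaxCut} completes the proof.
\end{proof}

Since these reductions have linear size, they also transfer running times. Let $f$ be non-decreasing. An algorithm with running time $f(n)$, either for the treewidth distance of $n$-leaf caterpillars or for the treewidth of $n$-vertex cubic graphs, computes $\maxcut(J)$ in time $f(O(m))+m^{O(1)}$.

\section{Tensor Networks}
\label{Extensions}

A tensor network with bond dimension 2 is described by a graph $N$, with a tensor at each vertex and a binary index on each edge. It is evaluated by repeatedly merging two vertices, deleting the edges between them and keeping parallel edges, until one vertex remains. A merge has \defn{size} $b$ if exactly $b$ edges are incident to at least one of the two vertices, and it then costs $2^b$ multiplications. Let \defn{$\cost(N)$} be the minimum total cost of such a sequence of merges.

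Markov and Shi~\cite{MS08} connected this problem with the treewidth of $L(N)$. In the present formulation, if $N$ is connected with $n\geq3$ vertices, then the least possible size of a largest merge is $\tw(L(N))+1$; see~\cite{HW18,OGorman19}. Hence
\begin{equation}
\label{Cost}
2^{\tw(L(N))+1}\leq\cost(N)\leq n\,2^{\tw(L(N))+1}.
\end{equation}
We also use the inequality $\tw(L(N))\geq\tw(N)-1$ from~\cite{HW18}.

If $N$ is subcubic, then every sequence of merges costs at most $n2^{3n/2}$. So the following result is tight up to the value of $\varepsilon$.

\begin{thm}
There exists $\varepsilon>0$ such that, for $n$-vertex subcubic graphs $N$, it is NP-hard to approximate $\cost(N)$ within a factor of $2^{\varepsilon n}$.
\end{thm}

\begin{proof}
Given a multigraph $J$ with $m\geq1$ edges, take $G=L(H^+)$ and its 3-cover from the proof of Theorem~\ref{Reduction}. Let $G_2$ be the subcubic graph built from $G$ in the proof of Theorem~\ref{DegreeReduction}, so that $\tw(G_2)=\tw(G)$. Each $v\in V(G)$ lies in exactly two cliques of the cover, and so has degree 2 in $G_2$. Suppress each such $v$, call the resulting edge $e_v$, and let $N$ be the graph obtained. We regard $e_v$ as the first edge of both tracks of $v$. Then $N$ is connected and subcubic, has $n=O(m)$ vertices, and satisfies $\tw(L(N))\geq\tw(N)-1=\tw(G)-1$.

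We show that $\tw(L(N))\leq\tw(G)$. Consider a clique $K$ of the cover, whose tube has $h$ rungs. Let $Y_i$ be the graph that replaced the $i$-th rung, or the rung itself if the tube is not large. Let $B_0:=\{e_v:v\in K\}$. For $i\in\{1,\dots,h\}$, let $B_i$ consist of $E(Y_i)$ and all track edges of this tube whose ends have indices $a$ and $b$ with $a\leq i\leq b$. Here $e_v$ is taken to start at index 0.

Each edge in $B_0\cup\dots\cup B_h$ lies in consecutive sets of this sequence, and $B_i$ contains every edge of $N$ incident to a vertex of $Y_i$. Apart from these edges, $B_i$ contains at most one edge of each track. By \eqref{SmallY} and since $|K|\leq110m$,
\[|B_i|\leq|K|+3|V(Y_i)|\leq\max\{|K|+6,\tfrac{13}{10}|K|\}\leq143m\leq\tw(G).\]
Take an optimal tree-decomposition of $G$, and rename each vertex $v$ as $e_v$. For each clique $K$ of the cover, attach a path with bags $B_0,\dots,B_h$ by joining its first node to a node whose bag contains $B_0$. Every vertex of $N$ lies in one of the graphs $Y_i$ of some tube, so this is a tree-decomposition of $L(N)$. Its width is $\tw(G)$, as required.

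By \eqref{Cost}, we have $\tw(G)\leq\log_2\cost(N)\leq\tw(G)+1+\log_2n$. Recall that $\tw(G)=169m-1-\maxcut(J)$. So approximating $\cost(N)$ within a factor of $2^{\varepsilon n}$ confines $\maxcut(J)$ to an interval of length at most $\varepsilon n+1+\log_2n$. For a sufficiently small constant $\varepsilon>0$, this is at most $m/35$ for all large $m$, and the remaining instances can be solved by exhaustive search. The result follows from Lemma~\ref{MaxCut}.
\end{proof}

\end{document}
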